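\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The second eigenvalue of random Latin square graphs]
{A short proof of the second eigenvalue bound for random Latin square graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Christofides and
Markstr\"om on the second eigenvalue of random Latin square graphs, with its
full entropy exponent. The proof needs only the spectral theorem and calculus
in one variable. The differential inequality $g''\leq g$ replaces both the
Operator Hoeffding Inequality and the Golden--Thompson inequality on which such
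bounds usually rest.
\end{abstract}

\maketitle

\section{Introduction}

Random graphs are a basic source of expanders, and rather little randomness is
needed to produce one. Alon and Roichman~\cite{AR} showed that in any group of
order $n$, a random set of $O(\log n)$ generators is very likely to give an
expanding Cayley graph. Christofides and Markstr\"om~\cite{CM} showed that the
group can be replaced by an arbitrary Latin square. The purpose of this paper
is to give a simpler proof of their theorem.

We first describe the model. Let $L$ be a \bi{Latin square} of order $n\geq2$,
that is, an $n\times n$ array whose rows and columns are all permutations of
$[n]$. Let $s_1,\ldots,s_k$ be independent uniformly random elements of $[n]$.
The \bi{random Latin square graph} $G\in\mathscr{G}_m(L,k)$ is the $2k$-regular
multigraph on $[n]$ whose adjacency matrix has $(x,y)$ entry
\[
 |\{j: s_j=L_{xy}\}|+|\{j: s_j=L_{yx}\}|.
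\]
Taking $L_{xy}=xy^{-1}$ in a group gives a random Cayley graph.

Alon and Roichman argued by counting closed walks. Landau and
Russell~\cite{LR} and Loh and Schulman~\cite{LS} obtained better constants from
the matrix Chernoff bound of Ahlswede and Winter~\cite{AW}. Christofides and
Markstr\"om~\cite{CM08} proved a martingale bound of the same type, the
Operator Hoeffding Inequality, and applied it to Latin squares in~\cite{CM}.
These deductions are short because the work is done by the matrix inequality.
The standard proofs of such inequalities use either the Golden--Thompson
inequality $\tr e^{A+B}\leq\tr(e^Ae^B)$ or, following Tropp~\cite{T12}, Lieb's
concavity theorem. Both tools are avoided in the arguments of Naor~\cite{Naor},
of Mackey, Jordan, Chen, Farrell and Tropp~\cite{MJCFT}, and of
Tropp~\cite{T15}, but the bounds stated there do not have the exponent obtained
in~\cite{CM}.

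Section~\ref{S:results} contains the statements and a comparison with earlier
methods. The whole proof of the main theorem is in Section~\ref{S:proof}.
Section~\ref{S:moments} records a by-product, and Section~\ref{S:final} has
some closing remarks.

\section{Statements and discussion of the results}\label{S:results}

\subsection{The second eigenvalue}

Let $T$ be the adjacency matrix of $G$ divided by $2k$, and let
$1=\lambda_0\geq\lambda_1\geq\dots\geq\lambda_{n-1}$ be its eigenvalues. The
\bi{second eigenvalue} of $G$ is $\mu(G)=\max\{|\lambda_1|,|\lambda_{n-1}|\}$.
Using natural logarithms, put
\[
 H(x)=x\log(2x)+(1-x)\log(2(1-x))\qquad(0<x<1).
\]
The following is the main theorem of~\cite{CM} (Theorem~10 there), with $n-1$
in place of $n$.

\begin{theorem}[Second eigenvalue]\label{T:main}
For every Latin square $L$ of order $n\geq 2$, every $k\geq1$ and every
$0<\varepsilon<1$, the random multigraph $G\in\mathscr{G}_m(L,k)$ satisfies
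\[
 \Pr(\mu(G)\geq\varepsilon)
 \leq 2(n-1)\exp\left\{-kH\left(\frac{1+\varepsilon}{2}\right)\right\}
 \leq 2(n-1)e^{-k\varepsilon^2/2}.
\]
\end{theorem}

The difference between the two exponents matters. As $\varepsilon\to1$, the
first tends to $k\log2$ and the second only to $k/2$. It is the first which
shows in~\cite{CM} that $(1+\delta)\log_2n$ symbols give a connected graph with
high probability. This is best possible for the groups $\mathbb{Z}_2^\ell$.

The simplest earlier route to the first exponent that we know is the
Ahlswede--Winter argument together with a proof of the Golden--Thompson
inequality. The latter is usually derived from the Lie product formula and a
trace inequality for arbitrarily long alternating products; see~\cite{FT}.
Kumar and Meka~\cite{KM} have recently given another derivation, through a
non-commutative binomial theorem. Our proof neither uses nor reproves any of
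these results. Non-commutativity enters only through traces
$\tr(XM^aXM^b)$ with two factors $X$, and one diagonalisation of $M$ bounds
these.

The individual ingredients are known. The bound on $\tr(XM^aXM^b)$ is a
standard step in proofs of the non-commutative Khintchine inequality
(see~\cite{T15}), and Nesterov~\cite{Nes} used second derivative estimates of
this kind in optimisation. Tropp~\cite{T26} also studies trace exponentials one
summand at a time, by means of a deep theorem of Stahl. We solve our
differential inequality by Sturm's comparison argument, and the final
optimisation is the scalar one found in Hoeffding~\cite{Hoe}. What we have not
seen elsewhere is the observation that the second derivative estimate already
gives the exact exponent $H$, provided that one averages first and then solves
the differential inequality.

\subsection{Even moments}

The same estimate shows that, as far as even moments are concerned, no Latin
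square is worse than the table of $\mathbb{Z}_2^\ell$. This is not needed for
Theorem~\ref{T:main}, and it could also be deduced from the inequality
of~\cite{KM}.

\begin{theorem}[Even moments]\label{T:moments}
Let $G\in\mathscr{G}_m(L,k)$ and let $\xi_1,\ldots,\xi_k$ be independent and
uniform on $\{-1,1\}$. For every even $r\geq2$,
\[
 \E\sum_{i=1}^{n-1}\lambda_i^r
 \leq(n-1)\,\E\left(\frac{\xi_1+\dots+\xi_k}{k}\right)^r,
\]
with equality when $L$ is the table of $\mathbb{Z}_2^\ell$.
\end{theorem}

\section{The second eigenvalue}\label{S:proof}

For a real symmetric matrix $M$ with eigenvalues $\theta_1,\ldots,\theta_d$, we
write $\|M\|=\max_i|\theta_i|$ for its operator norm, and we put
\[
 \Phi(M)=\sum_{i=1}^d\cosh\theta_i=\sum_{r=0,2,4,\ldots}\frac{\tr M^r}{r!}.
\]
Since $\Phi(M)\geq\frac12e^{\|M\|}$, it will be enough to control the growth of
$\Phi$ when one random symbol is added. This is done by the following lemma.

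\begin{lemma}\label{L:main}
Let $A$ and $X$ be real symmetric $d\times d$ matrices, where $A$ is fixed and
$X$ is random with $\E X=0$ and $\|X\|\leq1$. Then, for every $t\geq0$,
\[
 \E\,\Phi(A+tX)\leq\Phi(A)\cosh t.
\]
\end{lemma}

\begin{proof}
Write $M=A+tX$ and let $r\geq2$ be even. By the product rule and the cyclicity
of the trace,
\[
 \frac{d}{dt}\tr M^r=r\tr(XM^{r-1}),\qquad
 \frac{d^2}{dt^2}\tr M^r=r\sum_{\substack{a,b\geq0\\a+b=r-2}}\tr(XM^aXM^b).
\]
To bound a term of the last sum at a given $t$, pass to an orthonormal basis in
which $M$ is diagonal, with entries $\theta_i$. As $a+b=r-2$ is even and
$(|x|^a-|y|^a)(|x|^b-|y|^b)\geq0$, we have $x^ay^b+x^by^a\leq x^{r-2}+y^{r-2}$
for all real $x,y$. Since $X_{ij}=X_{ji}$, it follows that
\[
 \tr(XM^aXM^b)=\sum_{i,j}X_{ij}^2\,\theta_i^a\theta_j^b
 \leq\sum_i\theta_i^{r-2}\sum_jX_{ij}^2\leq\tr M^{r-2},
\]
the last step holding because each row of $X$ has length at most $\|X\|\leq1$.
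There are $r-1$ such terms, so
\begin{equation}\label{E:second}
 \frac{d^2}{dt^2}\tr M^r\leq r(r-1)\tr M^{r-2}.
\end{equation}

Now let $g(t)=\E\,\Phi(A+tX)$. We may differentiate twice under the sum and the
expectation, as $\tr M^r$ and its first two derivatives have absolute value at
most $r^2(1+\|A\|+|t|)^r d$. Dividing \eqref{E:second} by $r!$, summing and
averaging gives $g''\leq g$. Also $g'(0)=0$, because $\E\tr(XA^{r-1})=0$. Hence
the function $w(t)=g'(t)\cosh t-g(t)\sinh t$ satisfies
\[
 w(0)=0\qquad\text{and}\qquad w'(t)=(g''(t)-g(t))\cosh t\leq0.
\]
So for $t\geq0$ we have $(g(t)/\cosh t)'=w(t)/\cosh^2t\leq0$, and therefore
$g(t)\leq g(0)\cosh t$.
\end{proof}

It remains to apply Markov's inequality.

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $s\in[n]$, let $P_s$ be the matrix with ones in the cells where $L$
contains $s$ and zeros elsewhere. Since $L$ is a Latin square, the $P_s$ are
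permutation matrices, and their sum is the all-ones matrix. Let $V$ be the
space of vectors in $\mathbb{R}^n$ whose coordinates sum to zero, and let $X_j$
be the restriction of $\frac12(P_{s_j}+P_{s_j}^{\top})$ to $V$, written in a
fixed orthonormal basis. The $X_j$ are independent symmetric matrices of order
$n-1$ and norm at most $1$. The all-ones matrix vanishes on $V$, so $\E X_j=0$.

Put $S_j=X_1+\dots+X_j$, with $S_0=0$. The matrix $T$ fixes the constant
vectors and acts as $S_k/k$ on their orthogonal complement $V$. Thus $S_k/k$
has eigenvalues $\lambda_1,\ldots,\lambda_{n-1}$, and $\|S_k\|=k\mu(G)$.

Let $t\geq0$. Conditioning on $s_1,\ldots,s_{j-1}$ and applying
Lemma~\ref{L:main} with $A=tS_{j-1}$ and $X=X_j$, we get
$\E\,\Phi(tS_j)\leq\E\,\Phi(tS_{j-1})\cosh t$. As $\Phi(0)=n-1$, Markov's
inequality gives
\[
 \Pr(\mu(G)\geq\varepsilon)
 \leq\Pr\left(\Phi(tS_k)\geq\tfrac12e^{tk\varepsilon}\right)
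 \leq2(n-1)\left(e^{-t\varepsilon}\cosh t\right)^k.
\]
Choose $t=\frac12\log\frac{1+\varepsilon}{1-\varepsilon}$. Then
$\cosh t=(1-\varepsilon^2)^{-1/2}$, and so
\[
 t\varepsilon-\log\cosh t
 =\frac{1+\varepsilon}{2}\log(1+\varepsilon)
  +\frac{1-\varepsilon}{2}\log(1-\varepsilon)
 =H\left(\frac{1+\varepsilon}{2}\right).
\]
This proves the first inequality. As a function of $\varepsilon$, the last
expression vanishes at $0$ and has derivative
$\frac12\log\frac{1+\varepsilon}{1-\varepsilon}\geq\varepsilon$. It is
therefore at least $\varepsilon^2/2$, which proves the second.
\end{proof}

\section{Even moments}\label{S:moments}

Inequality \eqref{E:second} is an equality when $X=\pm I$. This allows us to
replace the matrices $X_j$ by random signs one at a time, in the manner of
Lindeberg.

\begin{proof}[Proof of Theorem~\ref{T:moments}]
Let $A$ and $X$ be as in Lemma~\ref{L:main}, let $\xi$ be uniform on
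$\{-1,1\}$, and put
\[
 p_r(t)=\E\tr(A+tX)^r,\qquad q_r(t)=\E\tr(A+t\xi I)^r.
\]
We show by induction on even $r$ that $p_r\leq q_r$ on $[0,\infty)$. Clearly
$p_0=q_0$. For $r\geq2$ we have $p_r(0)=q_r(0)$ and $p_r'(0)=q_r'(0)=0$, while
\eqref{E:second} gives
\[
 p_r''\leq r(r-1)p_{r-2}\leq r(r-1)q_{r-2}=q_r''.
\]
Integrating twice completes the induction.

Take the $\xi_j$ independent of the $X_j$. Conditioning on all summands but one
and using $p_r(1)\leq q_r(1)$, we may replace each $X_j$ in turn by $\xi_jI$
without decreasing $\E\tr(X_1+\dots+X_k)^r$. Dividing by $k^r$ gives the
required bound.

For the table of $\mathbb{Z}_2^\ell$, the eigenvalues
$\lambda_1,\ldots,\lambda_{n-1}$ are the numbers $\frac1k\sum_j\chi(s_j)$,
where $\chi$ runs over the non-trivial characters. For each such $\chi$, the
$\chi(s_j)$ are independent and uniform on $\{-1,1\}$, so equality holds.
\end{proof}

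\section{Conclusion and open problems}\label{S:final}

In Section~\ref{S:proof}, independence was used only to ensure that $X_j$ has
mean zero given the past. Moreover, Lemma~\ref{L:main} holds for Hermitian
matrices, with $|X_{ij}|^2$ in place of $X_{ij}^2$ in its proof. The same
argument therefore shows that Hermitian $d\times d$ martingale differences with
$\|X_j\|\leq1$ satisfy
\[
 \Pr(\|X_1+\dots+X_k\|\geq k\varepsilon)
 \leq2d\exp\left\{-kH\left(\frac{1+\varepsilon}{2}\right)\right\}
 \qquad(0<\varepsilon<1).
\]
Up to scaling, this is the Operator Hoeffding Inequality as stated
in~\cite{CM}.

Theorem~\ref{T:moments} suggests asking whether the comparison with random
signs extends from moments to tails. Is it true that
\[
 \Pr(\mu(G)\geq j/k)\leq(n-1)\Pr(|\xi_1+\dots+\xi_k|\geq j)
\]
for every Latin square, whenever $1\leq j\leq k$ and $k-j$ is even? Letting
$\varepsilon\to1$ in Theorem~\ref{T:main} gives the case $j=k$. We do not know
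the answer in general.

\end{document}
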